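\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{titlepage}
\vskip 1.5cm
\begin{center}
{\Large \bf Axion Cosmology with a QCD-Aligned\\[2mm] Peccei-Quinn Transition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\begin{abstract}
Entropy from the decay of the axion's scalar superpartner permits decay
constants up to about $10^{15}$ GeV. Known ways to go higher assume that the
Peccei-Quinn symmetry stays broken after inflation. We give a renormalizable
supersymmetric model in which it is restored, and decay constants from
$10^{16}$ to $2\times10^{17}$ GeV are nevertheless allowed. At the symmetric
point the Higgs fields are large, and QCD confines near $10^5$ GeV with one
massless quark. The quark condensate pushes the Peccei-Quinn field in the
CP-conserving direction everywhere. No string network forms, the mean
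misalignment vanishes, and there is no isocurvature bound on the scale of
inflation. The model requires real soft terms and colored superparticles at a
few times $10^5$ GeV.
\end{abstract}
\end{titlepage}

The Peccei-Quinn (PQ) solution of the strong CP problem \cite{PQ} leaves the
axion decay constant $F_a$ undetermined. Grand unification and string theory
suggest $F_a\sim10^{16}$--$10^{17}$ GeV, and black hole spins disfavor only
values above $3\times10^{17}$ GeV \cite{BH}. The obstacle in this range is
cosmological: too many axions are produced.

Hashimoto, Izawa, Yamaguchi and Yanagida \cite{HIYY} showed that the late decay
of the axion's scalar superpartner, the dilaton, raises the upper bound to
about $10^{15}$ GeV (see also Refs.~\cite{KMY,saxion}). This is as far as a
decaying particle can go. During dilaton domination an initial misalignment
$\theta_i$ evolves as $\theta_i\sin(m_at)/m_at$, so that
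$\rho_a/\rho_\phi=3\theta_i^2F_a^2/8M^2$, with $M=2.4\times10^{18}$ GeV. Since
$\rho_\phi/s\simeq3T_R/4$ at the reheat temperature $T_R$,
\begin{equation}
\Omega_ah^2\simeq1.3\left(\frac{T_R}{1\,{\rm MeV}}\right)
\left(\frac{F_a\theta_i}{10^{16}\,{\rm GeV}}\right)^2 .
\label{dil}
\end{equation}
The present limit $T_R\gtrsim6$ MeV \cite{TR} then requires
$F_a\theta_i\lesssim1.2\times10^{15}$ GeV.\footnote{Dilution by decaying domain
walls reaches $10^{16}$ GeV, but for a reheat temperature of 2 MeV
\cite{Hattori}.}

Larger $F_a$ is possible if the axion relaxes during inflation, either because
QCD is strong then \cite{Dvali,JT,CGH,DFK,SSF} or because inflation is very
long and has a low scale \cite{stoch}. A homogeneous axion can also lose energy
to dark photons \cite{dark}. All these scenarios assume that the PQ symmetry is
not restored afterwards. If it is restored, the angle is randomized, strings
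form, and $\theta_i$ cannot even be tuned. An additional source of PQ violation
can remove the strings \cite{extra}, but it leaves the axion at the minimum of
its own potential, which is in general unrelated to that of QCD.

In this paper we show that $F_a=10^{16}$--$2\times10^{17}$ GeV is viable {\em
with the PQ symmetry restored after inflation}, and with no PQ violation other
than the anomaly. The idea is to let QCD confine before the PQ transition takes
place.

Several ingredients are known. Large Higgs fields were used to strengthen QCD
in Refs.~\cite{Dvali,JT,CGH}. The closest work is that of Dvali, Fitz and
Komisel \cite{DFK} (see also Ref.~\cite{DKS}), who noted that confinement during
inflation gives the PQ scalar a tadpole. A bias is known to suppress defect
formation in a quench \cite{bias}, and we also use thermal inflation \cite{LS}.
What is new is a model whose own thermal history produces the tadpole with the
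right phase, and the analysis of the resulting transition.

We begin with the superpotential. To the Yukawa couplings of the supersymmetric
standard model we add
\begin{equation}
W=\lambda X\,(S\bar S+rH_uH_d-v^2)+ySQ\bar Q
+\frac{\xi}{2}(SN^2+\bar S\bar N^2),
\label{W}
\end{equation}
where all parameters can be made positive. The first term combines the usual PQ
sector \cite{Kim} with the $\mu$-term mechanism of Ref.~\cite{DLS}. The fields
$Q,\bar Q$ form one vector-like down-type quark, and $N,\bar N$ are singlets.
The PQ charges of $(S,\bar S,Q,N,\bar N)$ are $(1,-1,-1,-\frac12,\frac12)$, so
this is a hadronic axion with domain wall number one.\footnote{The heavy
particles can decay through $qH_d\bar Q$, $NLH_u$ and $\bar S\bar NLH_u$, which
are PQ invariant if $L$ has charge $\frac12$. The first does not change the
determinant of the quark mass matrix. The other two may have coefficients small
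enough to be ignored below.}

The supersymmetric vacua of interest are
\begin{equation}
S=v\sqrt{1-u}\,e^{\sigma+i\theta},\quad
\bar S=v\sqrt{1-u}\,e^{-\sigma-i\theta},\quad
H_u^0=H_d^0=v_H\sqrt u ,
\end{equation}
with $u$ complex and $v_H=v/\sqrt r$. We live at $u\simeq0$, where $F_a=2v$, the
axion is $F_a\theta$ and the dilaton is $\phi=F_a\sigma$. The same space
contains the point $u=1$, which we call $P$. There $S=\bar S=0$, so the PQ
symmetry is unbroken, while the Higgs fields equal $v_H$.

The degeneracy is lifted by the soft terms
\begin{equation}
V_{\rm soft}=m_H^2(|H_u|^2+|H_d|^2)
+[\lambda X(2mv^2+rAH_uH_d)+{\rm h.c.}],
\end{equation}
where $m_H^2>0$ is the average of the two Higgs soft masses. We assume that all
soft terms, including the gaugino masses, are real and flavor universal at the
cutoff, and that squarks and sleptons stay at the origin. Soft masses of the
singlets are taken to be small and will matter only for the dilaton decay.

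The $F$-terms of $S,\bar S,H_u,H_d$ contribute $2v^2|\lambda X|^2D$, with
$D=|1-u|\cosh2\sigma+r|u|$. Minimizing gives $\lambda X=-(m+Au/2)^*/D$ and
\begin{equation}
V=2v^2\left[\frac{m_H^2}{r}|u|+m^2-\frac{|m+Au/2|^2}{D}\right].
\label{V}
\end{equation}
Near $u=\sigma=0$ this is the usual Higgs potential along the $D$-flat
direction,
\begin{equation}
V=2(m_H^2+\mu^2)|H_uH_d|-2\mu(m+A)\,{\rm Re}(H_uH_d),\qquad\mu=rm .
\label{Bmu}
\end{equation}
We choose the signs $m>0$ and $m+A>0$ at low energy. Then $H_uH_d$ is real and
positive in our vacuum, as it is at $P$.

At large field values we shall have $|A|\lesssim m$, which changes
Eq.~(\ref{V}) by about one percent, so we drop $A$ there. The potential then
decreases monotonically along real $u$ from $P$ to our vacuum. Near $P$ the only
unstable field is $\psi=(S+\bar S^*)/\sqrt2$, and $V=V_0-m_0^2|\psi|^2$ with
\begin{equation}
V_0=2v^2\left[\frac{m_H^2}{r}+\frac{r-1}{r}m^2\right],\qquad
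m_0^2=\frac{m_H^2}{r}+\frac{r-1}{r^2}m^2 .
\end{equation}

Table 1 gives two parameter sets, where $\tilde m$ is the gluino and squark mass
in our vacuum. The derived quantities are approximately powers of the inputs,
so geometric interpolation covers intermediate $F_a$. The hierarchy
$m,m_H\ll\tilde m$ is of the kind found in gaugino mediation \cite{gaugino}.%
\footnote{With $L=\ln(M/v_H)$, the gluino mass $M_3$ contributes about $cM_3^2$
to $|m_H^2|$ and $cM_3$ to $|A|$ at the scale $v_H$, where
$c=32y_t^2g_3^2L^2/(16\pi^2)^2\lesssim10^{-2}$. These are of the size assumed.
The weak scale must be tuned, as in any model with such heavy superparticles.}

\begin{table}[t]
\centering
\begin{tabular}{l|cc}
 & Set I & Set II\\ \hline
$F_a$ & $10^{16}$ & $2\times10^{17}$\\
$\tilde m$ & $2\times10^5$ & $5\times10^5$\\
$m_H$ & $8\times10^3$ & $2\times10^4$\\
$m$ & $1.2\times10^3$ & $3\times10^3$\\
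$y$ & $7\times10^{-7}$ & $10^{-5}$\\ \hline
$\tau,\ \tau'$ & $108.7,\ 34.4$ & $115.2,\ 33.6$\\
$\tilde m'$ & $6.3\times10^5$ & $1.7\times10^6$\\
$\Lambda'$ & $5.0\times10^4$ & $1.45\times10^5$\\
$T_c$ & $9.2\times10^3$ & $2.3\times10^4$\\
$m_0$ & $810$ & $2020$\\
$\hat m$ & $147$ & $1000$\\
$H_0$ & $2.4$ & $122$\\
$J/\hat m^3$ & $14$ & $15$
\end{tabular}
\caption{Inputs (top) and derived quantities (bottom) for $r=100$ and
$\xi=1/4$. Masses and temperatures are in GeV.}
\end{table}

We now consider QCD at $P$. There the six ordinary quarks have large masses
$y_qv_H$, and $Q$ is massless. Let $\tau=2\pi/\alpha_3$. In supersymmetric QCD
with $N_f$ flavors and wave-function factors $Z_f$, the combination
$\tau-3\ln\tau+\sum_f\ln Z_f$ runs only at one loop, with coefficient $9-N_f$
\cite{NSVZ}. At high energy it is the same at both points. We run it down to
$\tilde m$ in our vacuum, and to the gluino mass $\tilde m'$ at $P$. Denoting
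the couplings there by $\tau$ and $\tau'$, we find
\begin{equation}
\tau'-3\ln\tau'=\tau-3\ln\tau+8\ln\frac{\tilde m'}{\tilde m}
-\sum_{q=1}^6\ln\frac{y_qv_H}{\tilde m}+\ln\frac{yv}{\tilde m}.
\label{match}
\end{equation}
The $Z_f$ have been absorbed by evaluating $y_q$ at $\tilde m$ and $y$ at
$\tilde m'$. The small anomalous dimensions of the colorless fields are
neglected.

The gluino mass is proportional to $\alpha_3$, so
$\tilde m'=\tilde m\tau/\tau'$. The running quark masses \cite{HZ} give
$\prod y_q\simeq4\times10^{-18}$ for $\tan\beta\simeq2.5$. Below $\tilde m'$ we
have ordinary one-flavor QCD, whose two-loop scale is
\begin{equation}
\Lambda'=\tilde m'\,e^{-3\tau'/31}\left(\frac{6\tau'}{31}\right)^{402/961}.
\end{equation}
An error of one unit in Eq.~(\ref{match}) changes $\Lambda'$ by about $10\%$.
Both sets have $\Lambda'<\tilde m'/10$.

One-flavor QCD has a unique vacuum and no Goldstone boson. Its energy is
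therefore analytic in a small quark mass $m_Q$, and the leading term is
$-\Sigma|m_Q|\cos\bar\theta$ \cite{LeuS}. The constant $\Sigma$ is positive,
because the energy is lowest at $\bar\theta=0$ \cite{VW}. We take
$\Sigma\simeq\Lambda'^3$, as indicated by lattice results \cite{lattice}. Only
the product $y\Sigma$ enters below, so an error in $\Sigma$ can be absorbed in
$y$.

Both at $P$ and in our vacuum, integrating out the massive colored fermions
gives
\begin{equation}
\bar\theta=\left[\theta_0+\arg\det(Y_uY_d)+3\arg M_3\right]
+3\arg(H_uH_d)+\arg S ,
\end{equation}
where $\theta_0$ is the bare angle. The bracket is an arbitrary constant, which
we remove by a PQ rotation. The second term vanishes at both points by
Eq.~(\ref{Bmu}). Writing $\psi=(R+iI)/\sqrt2$, we obtain for
$y|S|\ll\Lambda'$
\begin{equation}
V_{\rm QCD}=-y\Sigma\,{\rm Re}\,S=-JR,\qquad J=\frac{y\Sigma}{2}>0 .
\label{tad}
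\end{equation}
Thus the condensate pushes $\psi$ toward $\theta=0$, which is the minimum of the
present axion potential.

Let us follow the thermal history. We assume that all sectors are heated to
comparable temperatures after inflation. If the plasma is hot enough, every
field starts at the origin. The Higgs direction then has mass squared
$c_HT^2-r\lambda^2v^2$, with $c_H\simeq0.3$ from gauge and top loops, while
$\psi$ has $\xi^2T^2/8-\lambda^2v^2$. Since $r\xi^2>8c_H$, the Higgs fields
condense first. They cancel the $F$-term of $X$, and the Universe arrives at
$P$. For $\lambda=10^{-4}$ this happens at $T\sim10^{13}$--$10^{14}$
GeV.\footnote{For cooler reheating, a universal positive Hubble-induced mass
also selects $P$, since it gives a potential proportional to $|1-u|+|u|/r$.}

At $P$ the field $\psi$ is massive and thermalizes with $N$ and $\bar N$, so it
loses all memory of inflation. It remains trapped down to
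\begin{equation}
T_c=\sqrt8\,m_0/\xi .
\end{equation}
Before this, $V_0$ comes to dominate and drives thermal inflation with
$H_0=\sqrt{V_0/3}/M$. In both sets $T_c<\Lambda'/5$. Hence QCD confines, and the
tadpole (\ref{tad}) appears, before $\psi$ is released. This remains true when
we allow for the annihilation of colored particles, which heats the QCD sector
by at most a factor of three.

We next compare the tadpole with the thermal fluctuations. Let $t=0$ at
$T=T_c$. The mass squared of $\psi$ is
\begin{equation}
m_0^2(e^{-2H_0t}-1)\simeq-\hat m^3t,\qquad\hat m=(2H_0m_0^2)^{1/3}.
\end{equation}
Up to corrections of order $H_0/\hat m$, the mean field and the Fourier modes
of $I$ obey
\begin{equation}
\ddot R-\hat m^3tR=J,\qquad \ddot I_k+(k^2-\hat m^3t)I_k=0 .
\label{lin}
\end{equation}
The solutions that are adiabatic at early times are
\begin{equation}
R=\frac{\pi J}{\hat m^2}\,{\rm Hi}(\hat mt),\qquad
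\langle|I_k|^2\rangle=\frac{\pi n_k}{\hat m}
\left[{\rm Ai}^2+{\rm Bi}^2\right]\!\left(\hat mt-\frac{k^2}{\hat m^2}\right).
\end{equation}
Here ${\rm Hi}(x)=\pi^{-1}\int_0^\infty e^{xs-s^3/3}ds$ is positive and
increasing. The occupation numbers satisfy $n_k\lesssim T_c/\hat m$, because
the thermal value is $T/\omega$ and a mode cannot follow it below
$\omega\sim\hat m$.

The leading nonlinearity comes from the scalars $N,\bar N$, which have thermal
mass $m_N=\xi T/2$. It shifts the mass squared by
$-(\xi^2T/4\pi)[(m_N^2+\xi^2|S|^2)^{1/2}-m_N]$. This is about $-0.1\hat m^2$ at
$t=0$, and becomes comparable to the term kept in Eq.~(\ref{lin}) near
$\hat mt=2$.\footnote{Bubbles do not nucleate earlier. The induced quartic
coupling is $-\xi^3/8\pi$, and the bounce action
$S_3/T\simeq19\,(8\pi/\xi^3)\,\hat m/T_c$ still exceeds 400 at $\hat mt=-1$.}

We therefore evaluate the angle $\theta=I/R$ at $\hat mt=2$. The unstable modes
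have $k^2<2\hat m^2$. The function ${\rm Ai}^2+{\rm Bi}^2$ is increasing and
equals $10.9$ at $2$, while ${\rm Hi}(2)=3.13$. Hence
\begin{equation}
\langle\theta^2\rangle\lesssim
\frac{(\sqrt2\hat m)^3}{6\pi^2}\,\frac{10.9\,\pi T_c}{\hat m^2}
\left(\frac{\hat m^2}{3.13\,\pi J}\right)^2
=0.017\,\frac{T_c\hat m^5}{J^2}.
\label{rms}
\end{equation}
This gives $\theta_{\rm rms}\lesssim0.08$ for Set I and $0.04$ for Set II.
Modes with $\sqrt2\hat m<k<m_0$, which become unstable later, add about
$T_cm_0/2\pi^2R^2\lesssim10^{-3}$ to $\langle\theta^2\rangle$. Higher modes are
stable, and their contribution falls as $R$ grows.

The real part has the same fluctuations. A zero of $\psi$ would require more
than ten standard deviations, so no string network forms. The radial
fluctuations amount to a small, slowly varying time delay, and each region
follows the homogeneous solution.

The angle does not grow during the nonlinear roll. For any PQ-invariant
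potential $U(R,t)$, the equations are $\ddot R+3H\dot R+U'=J$ and
$\ddot I_k+3H\dot I_k+(k^2/a^2+U'/R)I_k=0$, where $a$ is the scale factor.
Eliminating $U'$ gives
\begin{equation}
\ddot\theta_k+\left(3H+\frac{2\dot R}{R}\right)\dot\theta_k+\omega^2\theta_k=0,
\qquad\omega^2=\frac{k^2}{a^2}+\frac JR .
\end{equation}
This is the equation for the PQ current, so it also holds far from $P$, with
$R=F_a|1-u|^{1/2}$. The term $J/R$ falls below $H_0^2$ well before
Eq.~(\ref{tad}) ceases to apply. Following the Sonin-P\'olya argument
\cite{Szego}, we define $L_k=|\theta_k|^2+|\dot\theta_k|^2/\omega^2$ and find
\begin{equation}
\dot L_k=-\frac{|\dot\theta_k|^2}{\omega^2}\,
\frac{d}{dt}\ln\left(k^2a^4R^4+Ja^6R^3\right).
\label{sonin}
\end{equation}
Thus $L_k$ cannot increase while $R$ increases. At $\hat mt=2$ the second term
of $L_k$ is smaller than the first for the unstable modes. We therefore have
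$\theta_{\rm rms}\lesssim0.1$ all the way to $u=0$.

It remains to check that the fields do not swing back to $P$. Since the soft
terms are real, $u$ stays real and the Higgs fields pass through zero, where
they produce particles \cite{FKL}. Write $H_u^0=H_d^0=\eta/2$, so that the
energy density at the crossing is $E=\dot\eta^2/2$. The $W$, $Z$ and top
supermultiplets contain 48 states with masses $m_*=g|\eta|/2$, where
$g^2\gtrsim0.4$ is the relevant gauge or Yukawa coupling.

Each state is produced with number density $\dot m_*^{3/2}/8\pi^3$. Its width is
$\gamma m_*$ with $\gamma\lesssim0.05$; for the $W$, twelve doublet
supermultiplets give $\gamma\le3g^2/8\pi$. The survival probability is
$e^{-\gamma\dot m_*t^2/2}$, so the mean mass at decay is
$(\pi\dot m_*/2\gamma)^{1/2}$. Using $\dot m_*^2=g^2E/2$, we obtain
\begin{equation}
\frac{\Delta E}{E}\simeq\frac{48g^2}{16\pi^3}\sqrt{\frac{\pi}{2\gamma}}
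\gtrsim0.2
\label{loss}
\end{equation}
per crossing, independently of $F_a$. A similar loss was found for other flat
directions in Ref.~\cite{AFGM}.

For both sets, Eq.~(\ref{V}) reads
\begin{equation}
\frac{V}{2v^2m^2}=0.444\,u+\frac{99u}{1+99u},\qquad0\le u\le1 ,
\end{equation}
and $V(u)\ge V(|u|)$ for complex $u$. After one crossing $E\lesssim0.8V_0$,
which implies $|u|\lesssim0.39$. By Eq.~(\ref{sonin}), the rebound increases
$\sqrt{L_k}$ by at most a factor $1/(1-0.39)$. After the second crossing
$E\lesssim0.64V_0$ and $|u|\lesssim0.08$, so $R$ stays within about $4\%$ of
$F_a$.

The remaining oscillation has too little energy to disorder the angle. Its
turning point is a distance $0.1v$ from $u=0$ in field space, and the slope
there is $3vm^2$, so its period is at most about $1/m$. Resonantly produced
axions thus have $k\gtrsim3m$. Even if they received all the energy, they would
add only $E/F_a^2k^2\lesssim0.05$ to $\langle\theta^2\rangle$. The Higgs
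oscillation thermalizes at $T\lesssim10^{10}$ GeV. This does not restore the PQ
symmetry, since $N$ and $\bar N$ now have mass $\xi v\gg T$.

We can now find the axion abundance. CP sends $\theta\to-\theta$. It is a
symmetry of the state at $P$ and of the subsequent evolution, apart from the CKM
phase, which enters only at high loop order. The distribution of $\theta$ is
therefore even, and we have seen that it is concentrated near zero. Hence
\begin{equation}
\theta_i=0 .
\end{equation}
The fluctuations were generated locally. Setting $a=1$ at the end of the roll,
their variance per unit $\ln k$ is $\Delta_k^2\lesssim(k/H_0)^3$ for $k<H_0$.
There is thus no observable isocurvature perturbation.

The fluctuations also contain few axions. Quanta with $k\gtrsim m$ number at
most $V_0/m\lesssim F_a^2m$ per unit volume. A longer mode gives a comoving
number $F_a^2\Delta_k^2ka_k^2$ per unit $\ln k$. Here $a_k=1$ if $k>H_0$, and
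otherwise $a_k\le(H_0/k)^2$ is the scale factor at horizon entry. The sum over
these modes is again at most of order $F_a^2m$. The comoving entropy is at least
$4V_0^{3/4}$, its value for immediate thermalization. With
$m_a=5.7\times10^{-3}\,{\rm GeV}^2/F_a$, we arrive at
\begin{equation}
\Omega_ah^2\lesssim\frac{m_aF_a^2m}{4V_0^{3/4}\,(3.6\times10^{-9}\,{\rm GeV})}
\simeq
\begin{cases}2\times10^{-4}&(F_a=10^{16}\ {\rm GeV}),\\
2\times10^{-5}&(F_a=2\times10^{17}\ {\rm GeV}).\end{cases}
\label{main}
\end{equation}
This is our main result. It makes no use of dilution. For comparison,
Eq.~(\ref{dil}) with random angles, $\langle\theta_i^2\rangle=\pi^2/3$, gives
$\Omega_ah^2\simeq10^4$ for the larger $F_a$, even at $T_R=6$ MeV.

Finally we turn to the dilaton, which must decay before nucleosynthesis. At
$u=0$, Eq.~(\ref{V}) gives $m_\phi=\sqrt2m$. A small soft term
$m_{\bar S}^2|\bar S|^2$ shifts the minimum to $\sigma=f/2$, where
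$f=m_{\bar S}^2/2m^2$ is the dilaton-axion coupling of Ref.~\cite{HIYY}. We take
$f=5\times10^{-3}$, which changes $m_0^2$ by one percent and preserves CP.

Since $\mu=rm/\cosh2\sigma$, the dilaton couples to the light Higgs doublet with
strength about $4f\mu^2/F_a$. The widths are
\begin{equation}
\Gamma(\phi\to{\rm Higgs})\simeq\frac{2f^2\mu^4}{\pi F_a^2m_\phi},\qquad
\Gamma(\phi\to aa)=\frac{f^2m_\phi^3}{32\pi F_a^2}.
\end{equation}
The branching ratio into axions is $1/16r^4$, so dark radiation is negligible.
We find $T_R\simeq150$ MeV for Set I and $40$ MeV for Set II, up to factors of
order one from loop corrections to the coupling.

The roll excites $\sigma$ with an amplitude of order $f$, so the dilaton carries
a fraction of about $10^{-5}$ of the energy. It later dominates, and its decay
increases the entropy by a factor $10^5$--$10^6$. For $m_{3/2}\simeq m$ this is
enough to dilute the thermal gravitinos, which would otherwise give
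$\Omega h^2\sim10^2$--$10^3$ \cite{BBB}. The dilaton is too light to decay into
pairs of gravitinos or axinos.

The axion can still be the dark matter. By Eq.~(\ref{dil}), Set II needs
$\theta_i\simeq2\times10^{-3}$. A complex up-squark trilinear term $A_u$ shifts
$\bar\theta$ between the two points by an amount of order
$(\alpha_3/\pi)\,{\rm Im}A_u/\tilde m$, so a phase of order $0.1$ suffices. Its
effect on the roll is suppressed by $y_u^2$.

Two limitations should be stated. First, Eq.~(\ref{loss}) and the energy budget
that follows it are analytic estimates, and we have not simulated that stage.
Second, the reality of the soft terms in the Higgs and gaugino sectors is an
assumption. It can follow from the mediation mechanism \cite{Choi}, and unlike
in Ref.~\cite{CGH} it need not extend to the inflaton couplings. A phase
$\delta$ in $m+A$ would give $|\theta_i|=3|\delta|$, so Set II needs
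$|\delta|\lesssim10^{-3}$. Our use of Eq.~(\ref{loss}) needs much smaller
phases, roughly $V_0^{1/4}/v\sim10^{-7}$ or below, and we have not analyzed the
range in between. We have also not addressed baryogenesis.

To conclude, the flat directions of a supersymmetric axion model can do more
than supply entropy. In the model (\ref{W}) they connect our vacuum to a
PQ-symmetric point where QCD is strong. A hot Universe passes through that
point and leaves it with the axion already at the minimum of its present
potential. This raises the allowed decay constant from about $10^{15}$ GeV to
$2\times10^{17}$ GeV, close to the black hole limit, even though the PQ symmetry
is restored after inflation.

\end{document}
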